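\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Ordering Transition and Residual Entropy of Compact Polymers with Hydrogen Bonds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rigorous results are derived for the hydrogen-bonded lattice polymer of Borg, Jensen, Sneppen and Tiana. A compact equilibrium melt of chains and rings with this interaction is proved to have a phase transition, from an isotropic phase to one of parallel sheets. The order persists at positive temperature as the density of chain ends goes to zero, and in this limit the residual entropy is exactly that of square ice. For a single chain of $N$ monomers the ground state energy is determined up to $O(N^{1/3})$, sheet order is proved for $T\ll N^{-1/3}$, and the entropy of the low-lying states is shown to be extensive.
\end{abstract}
\maketitle

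Hydrogen bonds hold together the helices and sheets of proteins \cite{Pauling}. Borg, Jensen, Sneppen and Tiana \cite{Borg} represented them by spins on a lattice homopolymer. Simulating a chain of 36 monomers, they found a strong loss of entropy, a unique layered ground state, and a transition between disordered and ordered compact states. Similar ordering has been seen in simulations of related models \cite{Trovato,Krawczyk}. To our knowledge, neither the order nor the transition of Ref.~\cite{Borg} has been established for large systems. Orientational order has been proved for lattice models of small rigid molecules \cite{HL79,Jauslin,He}. A flexible polymer poses a different problem, since its states of lowest energy include infinitely many arrangements of the hydrogen bonds, each carrying its own backbone entropy.

In this paper we compare these entropies, and use the comparison to prove that the transition exists in a compact melt. We also treat a single long chain at low temperature.

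A chain is a self-avoiding walk ${\bf r}_1=0,\dots,{\bf r}_N$ on the cubic lattice. Monomer $i$ has a spin ${\bf s}_i\in\{\pm{\bf e}_1,\pm{\bf e}_2,\pm{\bf e}_3\}$ perpendicular to its backbone links, and we say that its \emph{axis} is $a$ if ${\bf s}_i=\pm{\bf e}_a$. Two neighbouring monomers form a hydrogen bond if ${\bf s}_i={\bf s}_j=\pm({\bf r}_i-{\bf r}_j)$. The second equality is not displayed in Eq.~(2) of Ref.~\cite{Borg}, but is required by the accompanying text, where bonds along the backbone are excluded and lines of spins flip freely. The energy is
\begin{equation}
H=-\epsilon_VN_V-\epsilon_HN_H ,
\end{equation}
where $N_V$ counts pairs of neighbouring monomers and $N_H$ counts hydrogen bonds. We set $\epsilon_V=1$ and $\epsilon_H=\nu>0$, and write $C$ for constants that depend only on $\nu$.

Order is measured by
\begin{equation}
M=\tfrac12\left(3\rho_1^2+3\rho_2^2+3\rho_3^2-1\right)\in[0,1],
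\end{equation}
where $\rho_a$ is the fraction of monomers with axis $a$. A link parallel to the most frequent axis joins two monomers which do not have that axis. The number of such links per monomer is thus at most $1-\max_a\rho_a\le 1-M$. When $M$ is near 1, the backbone therefore lies almost entirely in parallel planes, tied to each other by the hydrogen bonds. This is what we call sheet order. Helical turns, which need links in all three directions, are then rare.

Two results concern the single chain. Let $E_N$ be its ground state energy, and $\Omega_N(\Delta)$ the number of states with $H\le E_N+\Delta$.

\medskip\noindent
(I) \emph{For every $\nu>0$ and every temperature $T\ge0$,}
\begin{align}
E_N&=-(3+\nu)N+3(1+\nu)^{1/3}N^{2/3}+O(N^{1/3}),\label{energy}\\
\langle M\rangle&\ge1-C\left(N^{-1/3}+TN^{1/3}\right)^{1/2}.\label{order}
\end{align}

\noindent
(II) \emph{There is a $C$ such that, whenever $CN^{1/3}\le\Delta=o(N)$,}
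\begin{equation}
s_{\rm HC}-o(1)\le N^{-1}\ln\Omega_N(\Delta)\le s_{\rm ice}+o(1).\label{entropy}
\end{equation}
\emph{The lower bound holds even if only distinct backbones are counted. The canonical entropy per monomer obeys the same bounds when $T\to0$ and $TN^{2/3}\to\infty$.}
\medskip

Here $s_{\rm ice}=\frac32\ln\frac43=0.4315\ldots$ is Lieb's entropy of square ice on large tori \cite{Lieb}. The constant $s_{\rm HC}$ is the lower limit, for even $b\to\infty$, of the entropy per site of Hamiltonian cycles on a $b\times b$ square. It is at least Catalan's constant divided by $\pi$, that is $0.2915\ldots$ \cite{Kasteleyn}, and is numerically close to $0.387$ \cite{Jacobsen}.

The main result concerns the compact melt. Every site of a periodic lattice of side $L$, with $L$ a power of 2, now holds a monomer, so that $N_V$ is constant. Each monomer has at most two links, and the links are in equilibrium, forming both open chains and rings. Spins and hydrogen bonds are as before. With $J=\epsilon_H/T$ and $k=L^3-N_H$, a configuration has weight
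\begin{equation}
w=e^{-Jk}\,h^{N_1}\,(h^2/2)^{N_0},\label{weight}
\end{equation}
where $N_j$ is the number of monomers with $j$ links and $h$ is the fugacity of a chain end.

\medskip\noindent
(III) \emph{The melt has a phase transition for every $0<h\le1$. More precisely:}

(a) \emph{For each $\eta>0$ there is a finite $J_0$ such that $\liminf_L\langle M\rangle\ge1-\eta$ for all $J\ge J_0$ and all $0\le h\le1$.}

(b) \emph{For each $0<h\le1$ there is $J_1>0$ such that $\langle M\rangle=O(L^{-3})$ for $0\le J\le J_1$.}

(c) \emph{The upper and lower limits as $L\to\infty$ of the entropy per monomer both tend to $s_{\rm ice}$ as $J\to\infty$ and $h\to0$.}
\medskip

We begin with the ground states of a single chain. The hydrogen bonds join the monomers into straight \emph{rods}, an unbonded monomer counting as a rod. Their number is $k=N-N_H$. Likewise $N_V=3N-r$, where $r$ is the number of maximal straight rows of occupied sites, summed over the three directions. Hence
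\begin{equation}
H=-(3+\nu)N+W,\qquad W=r+\nu k .
\end{equation}

To construct states of low energy, put $B=[N/(1+\nu)]^{1/3}$, take an even $b=B+O(1)$, and stack $m=\lfloor N/b^2\rfloor$ squares of side $b$ along ${\bf e}_1$. In each square choose any Hamiltonian cycle. It must contain the edge from the corner $(1,1)$ to $(1,2)$, and we delete this edge. We join successive squares alternately at these two sites, in such a way that the last square ends at the corner. The remaining monomers fill part of one more square, row after row. All spins are set to ${\bf e}_1$, except in the two connecting columns, where any allowed values are used. Then
\begin{equation}
r\le b^2+2(m+1)b,\qquad k\le b^2+2(m+1),\label{trial}
\end{equation}
and so $W\le3N/B+CN^{1/3}$.

For the opposite bound we use an entropy argument, in the spirit of Ref.~\cite{Ellis}. Fix any state, and let $X=(X_1,X_2,X_3)$ be the position of a uniformly chosen monomer. Let $n_a$ be the number of monomers on the whole lattice line through $X$ in direction $a$. Set $u_a=(1+\nu)B/n_a$ if $a$ is the axis of the chosen monomer, and $u_a=B/n_a$ otherwise. Each occupied line holds at least one row, and no rod has more monomers than its line. Denoting the average over $X$ by a bar, we get $W\ge(N/B)\sum_a\overline{u_a}$. Since $u_1u_2u_3=N/(n_1n_2n_3)$, this reads
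\begin{equation}
\delta\equiv\frac{BW}{N}-3\ \ge\ \sum_a\overline{u_a-1-\ln u_a}\;+\;D,
\qquad D=\ln N-\sum_a\overline{\ln n_a}.\label{deficit}
\end{equation}
Now $\ln N$ is the Shannon entropy of $X$, and $\overline{\ln n_a}$ is the entropy of $X_a$ given the other two coordinates. Expanding the former by the chain rule shows that $D$ is at least the mutual information between $X_1$ and $(X_2,X_3)$. All terms on the right of Eq.~(\ref{deficit}) are thus nonnegative. So $W\ge3N/B$, which proves Eq.~(\ref{energy}).

The same inequality forces long-range order. Suppose $\delta\le1$. Let $P$ be the law of $X$, let $p$ be the law of $X_1$, and let $Q$ be the product of the laws of $X_1$ and $(X_2,X_3)$. Pinsker's inequality gives $\sum|P-Q|\le\sqrt{2\delta}$, and on occupied sites $Q/P=p(X_1)n_1$. Put $\lambda=(1+\nu)^{1/4}$. Outside an event of $P$-probability $C\sqrt\delta$, both $u_1$ and $p(X_1)n_1$ lie strictly between $1/\lambda$ and $\lambda$. Where they do, $n_1>\lambda^3B$ if the axis is 1 and $n_1<\lambda B$ if it is not, so the three events
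\[
\{\text{the axis is }1\},\qquad\{n_1>\lambda^2B\},\qquad\{1/p(X_1)>\lambda^2B\}
\]
coincide. The second depends only on $(X_2,X_3)$ and the third only on $X_1$, so they are independent under $Q$. It follows that $|\rho_1-\rho_1^2|\le C\sqrt\delta$. Adding the analogous bounds for the other axes gives $1-M\le C\sqrt\delta$, which is trivial if $\delta>1$.

There are at most $36^N$ states, and the free energy does not exceed $E_N$. Hence
\begin{equation}
\langle H\rangle-E_N\le TN\ln36 .\label{thermal}
\end{equation}
Thus $\langle\delta\rangle\le C(N^{-1/3}+TN^{1/3})$, and Jensen's inequality completes the proof of (I). Since most $u_a$ are near 1, the ordered globule is longer by a factor $1+\nu$ along its hydrogen bonds than across them.

We turn to the entropy. The construction above gives at least $e^{(s_{\rm HC}-o(1))N}$ distinct backbones within $CN^{1/3}$ of $E_N$, which is the lower bound in Eq.~(\ref{entropy}). For the upper bound, and for the melt, we must know all arrangements in which no hydrogen bond is missing.

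Suppose that a cube is filled by rods which cross it from face to face. These cannot have all three directions. Indeed, given rods $(\cdot,y_1,z_1)$, $(x_2,\cdot,z_2)$ and $(x_3,y_3,\cdot)$, each lattice line through the site $(x_3,y_1,z_2)$ meets one of them at a right angle, so no rod could cover that site. If the missing direction is $z$, the rods within each layer of constant $z$ must be parallel. The arrangement is therefore a \emph{stacking} $\sigma$, with rods along $x$ or along $y$ in each layer. A cube of side $\ell$ has at most $3\cdot2^\ell$ stackings. The same degeneracy occurs for self-assembled rods without a backbone \cite{Almarza}. Two adjacent layers with different rod directions will be called a \emph{crossing}.

A stacking of the periodic lattice leaves a four-valent bipartite graph $G_\sigma$ available to the links. It consists of all edges along $z$, together with the edges in each layer that are perpendicular to its rods. For any graph $G$, let $Z(G)$ be the sum of $h^{N_1}(h^2/2)^{N_0}$ over its link configurations. Without crossings, $G_\sigma$ is made of $L$ copies of the periodic $L\times L$ square lattice $G_0$. The key estimate is that crossings lower $Z$ exponentially in their area. If $\sigma$ has $m\ge0$ crossings at mutual distances of at least 4, and possibly others, then
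\begin{equation}
Z(G_\sigma)\le Z(G_0)^L\,e^{-cmL^2},\qquad c=\frac{q^2}{128},\qquad
q=\begin{cases}(h^2/4)^{12},&0<h\le1,\\ 3^{-16}/32,&h=0.\end{cases}\label{key}
\end{equation}
The proof starts from the double-cover argument of Csikv\'ari and Imolay \cite{Csikvari,Imolay}. The exponential factor, on which the ordering depends, needs a further step.

First we encode links as dimers, following Tutte \cite{Tutte}. Replace each site of a bipartite graph $G$ by two \emph{terminals}, and each edge by two adjacent vertices, one for each of its halves. Join each half-edge to both terminals of its site. The new graph is bipartite. Consider its dimer configurations which cover all half-edges, with weight $h$ for each uncovered terminal. Call an edge a link if its halves are matched to terminals. A site with 2, 1 or 0 links then has weight $2$, $2h$ or $h^2$, so we recover $Z(G)$ up to a factor 2 per site.

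Let $G'$ be a double cover of $G$, and project a dimer configuration of $G'$ down to $G$. The image consists of disjoint doubled edges, paths and even cycles, and it determines the weight. A doubled edge has one preimage and a path has two. An even cycle has two preimages if going round it returns to the same copy of the starting vertex. Otherwise we call the cycle \emph{twisted}, and it has none. Comparing with the cover made of two disjoint copies of $G$, we find
\begin{equation}
Z(G')/Z(G)^2=\text{Prob}\{\text{two independent dimer configurations form no twisted cycle}\}\le1 .\label{cover}
\end{equation}

The translation $\tau=(1,-1,0)$ is a symmetry of $G_\sigma$ for every stacking, and preserves the parity of the sites. Let $G_j$ be the quotient of $G_\sigma$ by $2^j\tau$. For $j=0$ this is the square lattice $G_0$, with coordinates $(x+y,z)$, and for $2^j=L$ it is $G_\sigma$. Each $G_{j+1}$ is a double cover of $G_j$, so Eq.~(\ref{cover}) gives $Z(G_\sigma)\le Z(G_1)^{L/2}$.

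The two copies of a site in $G_1$ are distinguished by the parity of $x$. A plaquette of $G_0$ at a crossing has exactly one side which comes from an edge along $x$, and is therefore twisted. Mark every fourth plaquette along each of the $m$ crossings, $n=mL/4$ in all. The corners of a marked plaquette and their neighbours form a set of twelve sites, and these sets are disjoint. We claim that the marked plaquettes having links on their two horizontal sides, and not on their vertical ones, stochastically dominate independent trials with success probability $q$. The same holds with horizontal and vertical exchanged.

For $h>0$, condition on all edges which touch no marked plaquette. The groups of twelve remaining edges become independent. Each has at most $2^{12}$ patterns, of weight at most 1. The pattern with just the two desired links has weight at least $(h^2/2)^{12}$, and the claim follows.

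For $h=0$ such conditioning can freeze the links, so we change representation. Direct the links from even to odd sites, and the other edges from odd to even. This is a bijection onto the states of square ice. At each site, pair the incoming arrows with the outgoing ones in one of the two possible ways, at random. The edges then split into loops. A loop system has probability proportional to $2^{\#\text{loops}}$, and given the system, the loops are oriented independently and uniformly.

Now colour each loop red or blue at random. Loop system and colouring are jointly uniform among compatible pairs. So every edge colouring with an even number of red edges at each site occurs, with a weight 3 for each site whose four edges have the same colour. These are the weights of Nagle's expansion \cite{Nagle}. Given the colouring, the compatible pairings at different sites are independent and uniform.

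The advantage is that colours can always be exchanged around a plaquette. Condition on the colouring up to exchanges around the four plaquettes adjacent to each marked one. This leaves 16 possibilities for each marked plaquette, independently, with weights within a factor $3^{12}$ of each other. One of them makes its four sides red. These sides then form a loop with probability at least $3^{-4}$. One of the two orientations of this loop gives the horizontal links, and the other gives the vertical ones. This proves the claim for $h=0$.

Suppose that on a marked plaquette the first configuration in Eq.~(\ref{cover}) has the horizontal links and the second the vertical ones. With probability $2^{-4}$, independently for different plaquettes, they use the same terminal at each corner, and so form a twisted cycle. Hence $Z(G_1)\le Z(G_0)^2(1-q^2/16)^n$, and Eq.~(\ref{key}) follows.

We can now finish (II). Divide space into cubes of side $\ell$, a power of 2. Call a cube \emph{perfect} if it is filled by rods crossing it and contains no end of the chain. Every other cube met by the chain contains an end of a row, of a rod or of the chain. There are at most $2(r+k+1)=o(N)$ of these. The cubes met thus form a connected set of at most $N/\ell^3+o(N)$ members. This set, its imperfect members and their contents can be chosen in $\exp[O(N/\ell^3)+o(N)]$ ways.

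In a perfect cube, the stacking, the signs of the rods and the links leaving the cube can be chosen in $e^{O(\ell^2)}$ ways. Let $A$ be the number of ways to complete the links inside. Eight mirror images of the cube form a periodic lattice of side $2\ell$, and can be completed independently. Eq.~(\ref{key}) with $h=m=0$ gives $A^8\le Z(G_0)^{2\ell}$, so $\ln A\le\ell^3s_{\rm ice}+o(\ell^3)$ by Lieb's theorem. Letting $N\to\infty$ and then $\ell\to\infty$ proves Eq.~(\ref{entropy}).

The canonical entropy is at least $\ln\Omega_N(\Delta)-\Delta/T$, where we take $\Delta=CN^{1/3}$. By Eq.~(\ref{thermal}), the energy exceeds $E_N+\sqrt T N$ with probability $O(\sqrt T)$. So the entropy is also at most $\ln2+\ln\Omega_N(\sqrt TN)+O(\sqrt TN)$. This proves (II).

We now come to the transition. At low temperature we use chessboard estimates on large blocks, as in other proofs of ordering by entropy \cite{BCK}. Reflect the melt in a plane midway between sites, moving links and spins but leaving the values of the spins unchanged. Once the links cut by the plane are fixed, the two halves interact only through the factors
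\begin{equation}
\prod_\pm\bigl(1+t\,{\bf 1}[{\bf s}_u=\pm{\bf e}]\,{\bf 1}[{\bf s}_v=\pm{\bf e}]\bigr),\qquad t=e^J-1\ge0,\label{bond}
\end{equation}
one for each cut edge $uv$, of direction ${\bf e}$. Since $v$ is the mirror image of $u$, expanding these factors shows that the measure is reflection positive.

Tile the lattice with blocks of side $\ell$, a power of 2, each including the edges that leave it. For an event $\mathcal E$ in a block, let $\zeta(\mathcal E)$ be the probability that its reflections occur in all blocks, raised to the power $(\ell/L)^3$. Reflection positivity has two standard consequences \cite{FILS,Biskup}. The reflections of $\mathcal E$ occur in $n$ given blocks with probability at most $\zeta(\mathcal E)^n$, and $\zeta$ is subadditive under unions.

Consider first small $h$. Call a block perfect, as before, if it is filled by rods crossing it and all its monomers have two links. Call it \emph{good} if in addition all rods are parallel, and \emph{bad} otherwise. The number $2k$ counts the missing hydrogen bonds of all monomers, out of two for each. If all blocks are imperfect, each therefore contributes a factor at most $\max(e^{-J/2},h)$ to $w$. There are at most $48^{L^3}$ configurations, and the partition function $\Xi$ is at least 1. So $\zeta(\text{imperfect})\le48^{\ell^3}\max(e^{-J/2},h)$.

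Reflecting a perfect block with a given stacking produces a stacking $\sigma$ of the whole lattice, with total weight $YZ(G_\sigma)$. Here $Z$ is taken at $h=0$, and
\[
Y=\bigl[(1+e^{-J})^{L/\ell}+(1-e^{-J})^{L/\ell}\bigr]^{L^2}\le2^{L^3/\ell}
\]
is the sum over the signs of the rods. It is the same for all stackings, so $\Xi\ge YZ(G_0)^L$. If the block contains a crossing, we apply Eq.~(\ref{key}) with $m=L/(2\ell)$. Altogether,
\begin{equation}
\zeta\equiv\zeta(\text{bad})\le3\cdot2^\ell e^{-c\ell^2/2}+48^{\ell^3}\max(e^{-J/2},h).\label{bad}
\end{equation}
This is as small as we wish if we choose first $\ell$ large, and then $J$ large and $h$ below some $h_0>0$.

For $h_0\le h\le1$ we drop the requirement of two links from the definition of a perfect block. The same argument, with $Z$ taken at the actual $h$, gives Eq.~(\ref{bad}) with $e^{-J/2}$ in place of the maximum. The constant $c$ is now bounded below in terms of $h_0$, and we choose $\ell$ and $J$ again. Thus $\zeta$ can be made small for large $J$, uniformly in $0\le h\le1$.

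For the Peierls argument we use all blocks with corners on a grid of spacing $\ell/2$. They form eight tilings, so $n$ given blocks are all bad with probability at most $\zeta^{n/8}$. Neighbouring good blocks overlap, and hence have the same axis. Group the bad blocks into clusters, allowing diagonal steps on the grid. A cluster with fewer than $L/\ell$ members can be regarded as a subset of $\mathbb Z^3$, and its outer boundary is a connected set of good blocks \cite{Timar}. Two given blocks are therefore joined by a path of good blocks, unless some cluster contains or surrounds one of them, or has at least $L/\ell$ members. In each of these cases a cluster of some size $n$ comes within $n$ steps of one of the two. For any sites $u$ and $v$ we obtain
\begin{equation}
\text{Prob}\{u\text{ and }v\text{ have different axes}\}\le2\sum_{n\ge1}(2n+1)^3(26e)^n\zeta^{n/8}.
\end{equation}
The right side vanishes with $\zeta$. The left side, averaged over $u$ and $v$, equals $\frac23(1-\langle M\rangle)$. This proves (IIIa).

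The residual entropy follows from the same bounds. For small $h$ and large $J$, subadditivity shows that the event of being good with a prescribed axis has $\zeta$-value at least $1/4$. With $Z$ taken at $h=0$, this gives
\[
Z(G_0)^L\le\Xi\le4^{(L/\ell)^3}\,2^{L^3/\ell}\,Z(G_0)^L .
\]
Since $\ell$ may be arbitrarily large, $L^{-3}\ln\Xi\to s_{\rm ice}$ in the limit of (IIIc). The entropy is $\ln\Xi+\langle U+N_0\ln2\rangle$, where $U=Jk+(N_1+2N_0)\ln(1/h)$, and $N_0\ln 2\le U$ for $h\le1/2$. By Jensen's inequality,
\[
0\le\langle U\rangle\le2\ln\langle e^{U/2}\rangle=2\ln\frac{\Xi(J/2,\sqrt h)}{\Xi(J,h)} .
\]
Divided by $L^3$, the right side tends to zero. This proves (IIIc).

It remains to show that the melt is isotropic at high temperature. This is not a weak-coupling statement, since for small $h$ the links are strongly constrained even at $J=0$. We locate the zeros of the partition function, in the manner of Refs.~\cite{HL72,Ruelle99}. The tool is the Asano--Ruelle lemma \cite{Ruelle71}. Let $K\subset\mathbb C$ be closed, with $0\notin K$. If $\alpha_0+\alpha_1z+\alpha_2z'+\alpha_3zz'$ is nonzero whenever $z,z'\notin K$, and no two elements of $K$ have product $-1$, then $\alpha_0+\alpha_3\ne0$.

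Give the six half-edges at a site the variables $z_{\pm1},z_{\pm2},z_{\pm3}$. For each spin value ${\bf s}$, give the two half-edges along its axis further variables $y_{\bf s}$ and $y'_{\bf s}$. With a field $f$ acting on axis 1, define the site polynomial
\begin{equation}
\Pi=\sum_{\bf s}e^{f{\bf 1}[{\bf s}=\pm{\bf e}_1]}(1+\sqrt t\,y_{\bf s})(1+\sqrt t\,y'_{\bf s})
\Bigl(\frac{h^2}2+h\sum_iz_i+\sum_{i<j}z_iz_j\Bigr),
\end{equation}
where $i$ and $j$ run over the four half-edges perpendicular to ${\bf s}$. Multiply these polynomials over all sites. For each pair of corresponding variables on the two halves of an edge, keep only the terms containing both or neither, and set the pair equal to 1. This is the operation in the lemma. By Eq.~(\ref{bond}), the final result is $e^{JL^3}\Xi\,\langle e^{fL^3\rho_1}\rangle$.

At $t=f=0$, a straight monomer has four allowed spins, a corner two, a chain end four and a free monomer six. With $\Sigma$ the sum of all six $z_i$, these numbers combine into a Lorentzian form,
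\begin{equation}
\Pi=(\Sigma+2h)^2-\sum_{a=1}^3(z_a-z_{-a})^2-h^2 .
\end{equation}
Such a form cannot vanish on a complex vector whose real part is strictly timelike. If its imaginary part vanished, the imaginary part of the vector would be orthogonal to the real part, hence spacelike or zero, and the value would be positive.

Let $\gamma=h/7$. If all ${\rm Re}\,z_i\ge-\gamma$, then $|{\rm Re}(z_a-z_{-a})|\le{\rm Re}(z_a+z_{-a})+2\gamma$. Therefore
\[
h+\sum_a|{\rm Re}(z_a-z_{-a})|\le{\rm Re}\,\Sigma+h+6\gamma<{\rm Re}\,\Sigma+2h ,
\]
so the real part is timelike and $\Pi\ne0$. By compactness there is $\kappa>0$ such that $\Pi\ne0$ for $|t|,|f|\le\kappa$, provided that ${\rm Re}\,z_i\ge-\gamma$, $|z_i|\le2/\gamma$, and all $y$ variables have modulus at most 2.

We apply the lemma to each pair in turn. For the $y$ variables we take $K=\{|y|\ge2\}$, and for the others $K=\{{\rm Re}\,z\le-\gamma\}\cup\{|z|\ge2/\gamma\}$. All elements of the latter set have modulus at least $\gamma$. Two of them with product $-1$ would thus have modulus at most $1/\gamma$, and would both lie in the left half-plane. This is impossible, because $z$ and $-1/z$ have real parts of opposite signs.

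Hence for $0\le t\le\kappa$ the function $L^{-3}\ln\langle e^{fL^3\rho_1}\rangle$ is analytic in $|f|<\kappa$. It vanishes at $f=0$, and its real part is at most $\kappa$. By the Borel--Carath\'eodory and Cauchy inequalities its second derivative at zero, $L^3\,{\rm Var}\,\rho_1$, is bounded uniformly in $L$. By cubic symmetry $\langle M\rangle=\frac92{\rm Var}\,\rho_1$, which proves (IIIb).

These results give a different picture of the competition between helices and sheets from the one suggested by short chains. The helical turn with steps ${\bf e}_3,{\bf e}_2,-{\bf e}_3,{\bf e}_1,{\bf e}_3$ fits into a crossing with all its hydrogen bonds made, so it costs no bulk energy. In the melt, such turns are removed because parallel sheets have the larger entropy. In a single chain at $T\ll N^{-1/3}$ they are removed by the surface energy. In neither case does the backbone freeze, and the vanishing low-temperature entropy of the 36-mer is a finite-size effect. A similar persistence of entropy is known in Flory's model of stiff chains \cite{Gujrati}.

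Some limits of the analysis should be stated. The constants are far from optimal, and the order of the transition is not determined. Statement (II) counts states within $O(N^{1/3})$ of the minimum, and not exact minimizers. Above all, (III) concerns a melt which contains rings. Both reflection positivity and Eq.~(\ref{cover}) use their presence, and long-range order of one isolated chain at a fixed positive temperature remains open.

To summarize, directional hydrogen bonds drive a true phase transition in a compact polymer melt, and they align a single long chain into sheets at low temperature. In both cases the ordered state keeps an extensive entropy, no larger than that of square ice when chain ends are rare.

\begin{thebibliography}{99}
\bibitem{Pauling} L. Pauling, R. B. Corey and H. R. Branson, Proc. Natl. Acad. Sci. USA {\bf 37}, 205 (1951).
\bibitem{Borg} J. Borg, M. H. Jensen, K. Sneppen and G. Tiana, Phys. Rev. Lett. {\bf 86}, 1031 (2001). We refer to the version cond-mat/0003307.
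\bibitem{Trovato} A. Trovato, J. Ferkinghoff-Borg and M. H. Jensen, cond-mat/0112076.
\bibitem{Krawczyk} J. Krawczyk, A. L. Owczarek and T. Prellberg, J. Stat. Mech. P09016 (2007).
\bibitem{HL79} O. J. Heilmann and E. H. Lieb, J. Stat. Phys. {\bf 20}, 679 (1979).
\bibitem{Jauslin} I. Jauslin and E. H. Lieb, arXiv:1709.05297.
\bibitem{He} Q. He, arXiv:2610.08600; arXiv:2611.34796.
\bibitem{Lieb} E. H. Lieb, Phys. Rev. {\bf 162}, 162 (1967).
\bibitem{Kasteleyn} P. W. Kasteleyn, Physica {\bf 29}, 1329 (1963).
\bibitem{Jacobsen} J. L. Jacobsen and J. Kondev, Nucl. Phys. B {\bf 532}, 635 (1998).
\bibitem{Ellis} D. Ellis, E. Friedgut, G. Kindler and A. Yehudayoff, Discrete Analysis 2016:10.
\bibitem{Almarza} N. G. Almarza, J. M. Tavares and M. M. Telo da Gama, arXiv:1207.7313.
\bibitem{Csikvari} P. Csikv\'ari, J. Eur. Math. Soc. {\bf 19}, 1811 (2017).
\bibitem{Imolay} P. Csikv\'ari and A. Imolay, arXiv:1905.06678.
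\bibitem{Tutte} W. T. Tutte, Can. J. Math. {\bf 6}, 347 (1954).
\bibitem{Nagle} J. F. Nagle, J. Math. Phys. {\bf 7}, 1484 (1966).
\bibitem{BCK} M. Biskup, L. Chayes and S. A. Kivelson, Ann. Henri Poincar\'e {\bf 5}, 1181 (2004).
\bibitem{FILS} J. Fr\"ohlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. {\bf 62}, 1 (1978).
\bibitem{Biskup} M. Biskup, in {\it Methods of Contemporary Mathematical Statistical Physics}, Lecture Notes in Mathematics {\bf 1970} (Springer, Berlin, 2009), p. 1.
\bibitem{Timar} \'A. Tim\'ar, Proc. Amer. Math. Soc. {\bf 141}, 475 (2013).
\bibitem{HL72} O. J. Heilmann and E. H. Lieb, Commun. Math. Phys. {\bf 25}, 190 (1972).
\bibitem{Ruelle99} D. Ruelle, J. Algebraic Combin. {\bf 9}, 157 (1999).
\bibitem{Ruelle71} D. Ruelle, Phys. Rev. Lett. {\bf 26}, 303 (1971).
\bibitem{Gujrati} P. D. Gujrati and M. Goldstein, J. Chem. Phys. {\bf 74}, 2596 (1981).
\end{thebibliography}
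\end{document}
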